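# Local prediction rules and the conjugate prior for variable-order, reversible Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine every prior on variable-order Markov chains with positive transition probabilities whose prediction in a context depends only on the transitions out of that context, counted in the data and in the reversed data together. Apart from an explicit list of holding probabilities, which may have arbitrary independent laws, such a prior is a point mass or the mixing measure of the reinforced random walk introduced by Bacallado. Neither reversibility nor Johnson's sufficientness postulate is assumed. Under the postulate, the exceptions disappear on three or more letters and persist on two. This settles the uniqueness question for the conjugate prior, for every finite alphabet and every variable-order model.

## 1. Introduction

A prior for a Markov chain can be judged by the predictions it makes. When the chain models a time-reversible system, it is natural to predict from the transitions seen in a trajectory and in its reversal. Diaconis and Rolles [4] obtained a conjugate prior of this kind from the edge-reinforced random walk. Bacallado [1] extended the construction to chains with memory: his main theorem says that a certain reinforced random walk is a mixture of reversible, variable-order chains. He left open whether the uniqueness theorems of Johnson [10] and Rolles [8] extend to this prior. Bacallado, Sabot and Tarrès [2] later computed the mixing measure for a larger class of walks, but we know of no uniqueness theorem for orders above one.

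We turn Bacallado's theorem into a classification, under a hypothesis weaker than Johnson's postulate. Section 2 enlarges his family of priors. Section 3 represents a prediction rule by weights on a graph, and Section 4 uses this to show that the enlarged family is complete. Section 5 derives uniqueness under the postulate. It also gives the classification for first-order chains on an arbitrary finite graph.

Let $\mathcal X$ be an alphabet of $m\ge2$ letters and let $r\ge1$. The reversal of a word $w$ is $w^*$. The words $x^j$, with $x\in\mathcal X$ and $j\ge0$, are called *constant*. Fix a nonempty set $\mathcal M$ of words of length less than $r$, closed under reversal and under taking contiguous subwords. The words outside $\mathcal M$ are the histories of [1], and these closure properties are the ones that reversibility forces [1, Proposition 4.2]. Taking all words of length less than $r$ gives the full model of order $r$.

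The *context* $f(w)$ of a word $w\notin\mathcal M$ is its shortest suffix outside $\mathcal M$. Thus the contexts are the words $at\notin\mathcal M$ with $a\in\mathcal X$ and $t\in\mathcal M$.

Fix $v_0\in\mathcal X^r$. A *path* is a word $\eta$ beginning with $v_0$. For $1\le|w|\le r+1$, let $N_\eta(w)$ count the occurrences of $w$ in $\eta$ that end after the initial $v_0$, and put
$$n_\eta(w)=N_\eta(w)+N_\eta(w^*).$$
A *prior* is a probability measure $\mu$ on the order-$r$ transition matrices with $p(b|v)>0$ for all $v\in\mathcal X^r$ and $b\in\mathcal X$. It need not have a density or be carried by reversible chains. It defines
$$Q(\eta)=\int\prod_{v,b}p(b|v)^{N_\eta(vb)}\,d\mu(p),\qquad Q(b|\eta)=\frac{Q(\eta b)}{Q(\eta)}.$$

**Definition 1.1.** A prior is *local* if $Q(b|\eta)$ is a function of $b$, the context $h=f(\eta)$, and the vector $(n_\eta(ha))_{a\in\mathcal X}$. It satisfies *Johnson's postulate* if this vector enters only through $n_\eta(hb)$ and $\sum_a n_\eta(ha)$.

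**Definition 1.2.** A real function $\alpha$ on $\mathcal X\cup\mathcal X\mathcal M\mathcal X$ is *balanced* if $\alpha(w)=\alpha(w^*)$ for all $w$, and
$$\alpha(w)=\sum_b\alpha(wb)+\mathbf 1\{v_0\text{ ends in }w\},\qquad w\in\mathcal X\mathcal M. \tag{1.1}$$
Suppose also that $\alpha(hb)>0$ for every context $h$ and letter $b$. The *reinforced random walk* appends $b$ to $\eta$ with probability proportional to $\alpha(hb)+n_\eta(hb)$, where $h=f(\eta)$.

This is the walk of [1], where balanced weights are built from a stationary measure and a palindrome. In the full model, balance is the divergence condition of [2].

**Definition 1.3.** A context is *free* if it is constant, or if $m=2$ and it becomes constant when its first letter is deleted. For a free context $h$ with last letter $x$, let $B_h=\mathcal X\setminus\{x\}$. For any other context, let $B_h=\mathcal X$.

A *walk with coins* first draws independent biases $\theta_h\sim\nu_h$, one for each free context, where the $\nu_h$ are arbitrary laws on $(0,1)$. In a free context $h$ it repeats its last letter with probability $\theta_h$. Otherwise, and in every other context $h$, it chooses a letter $b\in B_h$. Whenever $|B_h|\ge2$, the choice follows one of two schemes, the same scheme for all contexts:

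- *Fixed:* the probabilities are positive constants depending on $h$ and $b$.
- *Reinforced:* they are proportional to $\alpha(hb)+n_\eta(hb)$, where $\alpha$ is balanced and these weights $\alpha(hb)$ are positive.

**Theorem 1.4.**

(a) *Every walk with coins has law $Q$ for a unique prior, and this prior is local. Almost surely, $p(b|v)$ depends on $v$ only through $f(v)$. In the reinforced scheme, the chain is almost surely reversible.*

(b) *Every local prior arises from a walk with coins.*

(c) *If $m\ge3$, a prior satisfies Johnson's postulate if and only if it is the mixing measure of a reinforced random walk, or a point mass at a chain whose transitions depend only on the context. If $m=2$, the priors satisfying the postulate are exactly those in* (a).

## 2. From a reinforced random walk to a local prior

A process is *partially exchangeable* if paths with the same transition counts have the same probability. Diaconis and Freedman [3] showed that such a process is a mixture of Markov chains if it returns to its initial state infinitely often. We prove Theorem 1.4(a) by this route, as in [1]. Product formulas for path probabilities appear in [1] and [2]. We need a version with one factor for each pair $\{t,t^*\}$ in $\mathcal M$, because Section 4 removes the factors one at a time.

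For $1\le|w|\le r$ we have
$$\sum_aN_\eta(aw)=N_\eta(w),\qquad \sum_bN_\eta(wb)=N_\eta(w)+\mathbf 1\{v_0\text{ ends in }w\}-\mathbf 1\{\eta\text{ ends in }w\}. \tag{2.1}$$

Fix $t\in\mathcal M$ and let $\mathcal R_t=\{as:a\in\mathcal X,\ s\in\{t,t^*\}\}$. Suppose weights with $\alpha(w)=\alpha(w^*)$ are given on $\mathcal R_t\mathcal X$. For $s\in\{t,t^*\}$, set
$$\alpha(sb)=\sum_a\alpha(bs^*a)+\mathbf 1\{v_0\text{ ends in }bs^*\}. \tag{2.2}$$
Balanced weights satisfy this automatically. Write
$$A=\alpha+n_\eta,\qquad A^\circ(w)=\sum_bA(wb),\qquad \pi_w(b)=A(wb)/A^\circ(w).$$
Let $g_w(z)=\Gamma(z)$ if $w\ne w^*$, and $g_w(z)=2^{z/2}\Gamma(z/2)$ if $w=w^*$. When $A$ is positive, define
$$G_t=g_t\Big(\mathbf 1\{t=t^*\}+\sum_{a,b}A(atb)\Big)\,\frac{\prod_{\{w,w^*\}\subseteq\mathcal R_t\mathcal X}g_w(A(w))}{\prod_{w\in\mathcal R_t}\Gamma(A^\circ(w))}.$$

**Lemma 2.1.** *Appending $b$ to a path that ends in $as\in\mathcal R_t$ multiplies $G_t$ by $\pi_{as}(b)/\pi_s(b)$. Other steps leave $G_t$ unchanged.*

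*Proof.* By (2.1) and (2.2),
$$A(sb)=A^\circ(bs^*)+\mathbf 1\{\eta\text{ ends in }bs^*\}.$$
Summing over $b$ shows that the argument of $g_t$ equals $A^\circ(s)$. The step raises this argument by 1, or by 2 if $t=t^*$, so the first factor is multiplied by $A^\circ(s)$. Likewise the numerator is multiplied by $A(asb)$.

The step raises $A^\circ(as)$ and $A^\circ(bs^*)$ by 1 each, or by 2 if the two words coincide. In either case the denominator is multiplied by $A^\circ(as)A(sb)$. Other steps change no count in $\mathcal R_t\mathcal X$. ∎

For a free context $h$ with last letter $x$, let $S_h=N_\eta(hx)$ and $L_h=\sum_{b\ne x}N_\eta(hb)$. These count the two outcomes of the coin.

**Lemma 2.2.** *There are $\varepsilon,\varepsilon'\in\{0,1\}$, depending only on $h$ and $v_0$, such that every path ending in $h$ satisfies*
$$n_\eta(hx)=2S_h+\varepsilon,\qquad \sum_{b\ne x}n_\eta(hb)=2L_h+\varepsilon'.$$

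*Proof.* If $h$ is constant, then $hx$ is a palindrome, and (2.1) gives
$$\sum_bn_\eta(hb)=2(S_h+L_h)+1-\mathbf 1\{v_0\text{ ends in }h\}.$$
If $m=2$ and $h=yx^j$ with $y\neq x$, then $hy$ is a palindrome, and (2.1) gives
$$N_\eta(x^{j+1}y)=N_\eta(yx^{j+1})+\mathbf 1\{v_0\text{ ends in }x^{j+1}\}.\qquad∎$$

In particular, the reinforced random walk is itself a walk with coins, whose biases have Beta laws. We also recall that a rule $\theta(S,L)$ for the probability of a repeat generates exchangeable tosses exactly when
$$\theta(S,L)\,\big(1-\theta(S+1,L)\big)=\big(1-\theta(S,L)\big)\,\theta(S,L+1). \tag{2.3}$$

*Proof of Theorem 1.4(a).* Lemma 2.2 gives locality. In the fixed scheme, partial exchangeability is clear.

Consider the reinforced random walk with all weights positive. We can write $\pi_h(b)$ as $\pi_\emptyset(b)$ times the product of $\pi_{as}(b)/\pi_s(b)$ over the suffixes $as$ of $h$. By Lemma 2.1,
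$$Q(\eta)=\frac{G(\alpha+n_\eta)}{G(\alpha)},\qquad G(A)=\frac{\prod_bg_b(A(b))}{g_\emptyset(\sum_bA(b))}\prod_{\{t,t^*\}\subseteq\mathcal M}G_t. \tag{2.4}$$
Changing the laws of the biases multiplies this by a function of the pairs $(S_h,L_h)$. So two paths with the same $n$ and the same pairs have the same probability.

For general weights, apply this to the balanced weights $\alpha(w)+zm^{-|w|}$ with $z$ large. The two probabilities are rational in $z$, so they also agree at $z=0$.

Next suppose that $v\in\mathcal X^r$ is visited infinitely often with positive probability. Condition on this event and on the path up to the first visit. The continuation is recurrent and partially exchangeable, hence a mixture of finite Markov chains. The $j$th visit to $v$ therefore occurs at time $O(j)$.

The predictive probability of a coin that is tossed infinitely often converges to its bias, which lies in $(0,1)$. So at the $j$th visit every letter has probability at least $c/j$, for a random $c>0$. By Lévy's extension of the Borel–Cantelli lemma, every transition from $v$ occurs infinitely often. Some state is visited infinitely often, so by induction every transition occurs infinitely often, almost surely.

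By [3] the walk is a mixture of chains with positive transition probabilities. The mixing measure is unique, being the law of the limiting transition frequencies. The predictions converge along the visits to each context, and along the visits to $v$ their limit is $p(\cdot|v)$. Hence $p(\cdot|v)$ depends only on $f(v)$.

Finally, consider the reinforced scheme. Let $\eta$ end in $x^r$, let $C$ be a cycle through the state $x^r$, and let $C^*$ be its reversal. The two cycles add the same amounts to $n$, and by Lemma 2.2 to every $(S_h,L_h)$. Thus $Q(\eta CC)=Q(\eta CC^*)=Q(\eta C^*C^*)$, which gives
$$\int P(\eta)\,\big(P(C)-P(C^*)\big)^2\,d\mu=0,$$
where $P$ denotes the product of the transition probabilities. The counts of any cycle are a difference of counts of two cycles through $x^r$. So almost surely every cycle has the probability of its reversal. This is Kolmogorov's criterion, which is equivalent to reversibility for irreducible chains of order $r$ [1, Appendix]. ∎

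## 3. Graphical representation of a prediction rule

The counts of a path obey parity constraints, which obstruct separation of variables. We remove them by passing to real counts.

The de Bruijn graph has vertex set $\mathcal X^r$ and edge set $\mathcal X^{r+1}$. For $v\in\mathcal X^r$, let $\mathcal A_v$ be the affine space of real vectors $N$, indexed by the edges, such that
$$\sum_bN(wb)-\sum_aN(aw)=\mathbf 1\{w=v_0\}-\mathbf 1\{w=v\},\qquad w\in\mathcal X^r.$$
Its directions are the *circulations*, which include the all-ones vector $\mathbf 1$. Define the counts of shorter words by $N(w)=\sum_aN(aw)$, and put $n(w)=N(w)+N(w^*)$. Then (2.1) holds with $v$ in place of $\eta$, so Lemmas 2.1 and 2.2 hold for real counts.

The *table* of $t\in\mathcal M$ is the matrix $K_{ab}=n(atb)$. The following lemma is proved in the Appendix.

**Lemma 3.1.** *As $N$ ranges over the circulations, $K$ ranges over all matrices if $t\ne t^*$, and over all symmetric matrices if $t=t^*$.*

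Call $N$ *large* if all its coordinates exceed a threshold, which may depend on the identity being asserted. A table or row is large if it is the image of a large $N$. By Lemma 3.1, the large tables form an open convex set. Up to a change of threshold, this set is independent of $v$ and unaffected by a fixed translation.

Let $\mathcal A$ be an affine subspace of $\mathbb R^d$ having $\mathbf 1$ as a direction. A function on its large points is *tame* if it equals $F_1/F_2$, where $F_1,F_2$ are holomorphic and of polynomial growth on a set $\{\operatorname{Re}z_i>c\text{ for all }i\}$, and $F_2\neq0$ at large points of $\mathcal A$. Sums, products, translates and derivatives of tame functions are tame. So are reciprocals of nonvanishing ones.

**Lemma 3.2.** (i) *A tame function that vanishes at the large points of a translate of a full-rank lattice in $\mathcal A$ vanishes at all large points.*

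(ii) *A tame function with period $Y$ is constant in the direction $Y$.*

*Proof.* Choose a large point $N_0$ of the translate, and positive lattice vectors $Y_j$ forming a real basis of the directions of $\mathcal A$. Carlson's theorem [9, Section 5.8] implies that a function holomorphic and of polynomial growth on $\operatorname{Re}z\ge0$ vanishes if it vanishes at the nonnegative integers. Apply it to $F_1(N_0+\sum z_jY_j)$, one variable at a time. Analytic continuation then gives (i).

For (ii), apply (i) to $F(N')-F(N)$ on the space of pairs with $N'-N\in\mathbb RY$. ∎

A *rule* assigns to each context $h$ positive probabilities $q_h(b;k)$, defined for large rows $k=(n(ha))_a$.

A *walk* may cross edges in either direction. Crossing $vb$ forward from counts $N\in\mathcal A_v$ adds 1 to $N(vb)$ and has *weight* $\log q_{f(v)}(b;k)$, with $k$ computed before the step. Crossing backward undoes such a step and has the opposite weight. Weights add along a walk.

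The *context graph* has an edge $(h,b)$ from $h$ to $f(hb)$. It is strongly connected. The weight of a walk, and its effect on the counts of words in $\mathcal X\mathcal M\mathcal X$, depend only on the initial values of these counts and on the image of the walk in the context graph.

Suppose $f(v)=f(v')$. Append a word $u$ of length $r$ to $v$, and return from $u$ to $v'$ backward along $v'u$. This *null walk* from $v$ to $v'$ has weight zero and changes none of those counts. By inserting null walks, we can lift walks in the context graph to the de Bruijn graph, and closed walks to closed walks.

**Definition 3.3.** A rule is *admissible* if it has the following properties.

- (A1) Each $q_{f(v)}(b;k)$ is a tame function of $N\in\mathcal A_v$.
- (A2) For each $h$ there is a sequence of rows $k$, eventually beyond every threshold, along which $q_h(b;k+e_a)/q_h(b;k)\to1$ for all $a,b$. Here $e_a$ is a unit vector.
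- (A3) Two walks in the de Bruijn graph with the same start and the same net crossing numbers have the same weight for large $N$.

**Proposition 3.4.** *Let $\mu$ be local, and put $I(N)=\int p^N\,d\mu$. Then $q_{f(v)}(b;k)=I(N+e_{vb})/I(N)$, for $N\in\mathcal A_v$, defines an admissible rule.*

*Proof.* The function $I$ is holomorphic and bounded for $\operatorname{Re}N>0$. It is positive and continuous for real $N\ge0$. So the ratio is tame.

If $f(v)=f(v')$, the pairs in $\mathcal A_v\times\mathcal A_{v'}$ with equal rows form a rational affine space. The null walk shows that it contains integer points. Large integer points come from paths, by Euler's theorem, and there the two ratios agree by locality. By Lemma 3.2 they agree at all large pairs. Hence the rule is well defined and satisfies (A1). Weights are increments of $\log I$, which gives (A3).

Almost surely all counts tend to infinity, and by martingale convergence the posterior tends weakly to the point mass at $p$. Fix such a trajectory, and let $N_j$ be its counts at the visits to $v$. Then
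$$I(N_j+Y)/I(N_j)\to p^Y>0\qquad\text{for every }Y\ge0.$$
By Lemma 3.1 there are circulations $Y_a$ that add $e_a$ to the row. Choose $c\ge0$ with $c\mathbf 1+Y_a\ge0$ for all $a$. The rows of $N_j+c\mathbf 1$ satisfy (A2). ∎

For the rest of this section, fix an admissible rule.

**Lemma 3.5.** *Let $\gamma$ be a closed walk in the context graph that adds $D$ to the vector $n=(n(w))_{w\in\mathcal X\mathcal M\mathcal X}$. There are functions $W_h(n)$, one for each context, with the following properties.*

(i) *If $h$ lies on $\gamma$, then $W_h(n)$ is the weight of $\gamma$ run from $h$ with initial counts $n$.*

(ii) *If an edge from $h$ to $h'$ has weight $\ell(n)$ and adds $E$ to $n$, then*
$$W_{h'}(n+E)-W_h(n)=\ell(n+D)-\ell(n).$$

(iii) *Replacing $\gamma$ by another closed walk with the same $D$ changes each $W_h$ by a constant.*

*Proof.* Let $W_h$ be the weight of a walk that goes from $h$ to $\gamma$, runs around $\gamma$, and retraces its steps to $h$. Fix a closed lift of $\gamma$. All such walks then lift with the same net crossing numbers, so by (A3) the choice is immaterial. This gives (i) and (ii).

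The difference in (iii) is the weight of a closed walk with $D=0$. For such a walk, (ii) shows that every integer circulation is a period of the weight. The exponential of the weight is tame, so it is constant by Lemma 3.2. ∎

We say that $q=q_h$ has *product form on $B$*, where $|B|\ge2$, if $q(b;k)=\varphi_b(k_b)/\psi(k)$ for $b\in B$, with positive functions $\varphi_b$ and $\psi$.

**Lemma 3.6.** (i) *Suppose that for all distinct $b,c\in B$, the difference $\log q(b;k)-\log q(c;k)$ is a function of $k_b$ plus a function of $k_c$. Then $q$ has product form on $B$.*

(ii) *In a product form, $\psi(k+e_a)/\psi(k)\to1$ along the sequence in* (A2), *for every letter $a$.*

(iii) *In a product form, suppose that for some $d>0$ the sum $\sum_{b\in B}\varphi_b(k_b)$ has all the periods $d(e_b-e_c)$, $b,c\in B$. Then $\varphi_b(z)=\beta_b+\kappa z$ for $b\in B$, with a common slope $\kappa\ge0$.*

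*Proof.* (i) The differences for three letters, taken cyclically, add to zero. So the function of $k_b$ is the same for every $c$ up to a constant, and the constants can be absorbed.

(ii) The ratio equals $q(b;k)/q(b;k+e_a)$ for any $b\in B\setminus\{a\}$.

(iii) We have $\varphi_b(k_b+d)-\varphi_b(k_b)=\varphi_c(k_c+d)-\varphi_c(k_c)$, so both sides equal a constant $d\kappa$. Thus $\varphi_b(z)=\beta_b+\kappa z$ for large $z\in d\mathbb Z$. The tame function
$$q(b;k)(\beta_c+\kappa k_c)-q(c;k)(\beta_b+\kappa k_b)$$
vanishes for large $k\in(d\mathbb Z)^{\mathcal X}$, hence for all large $k$ by Lemmas 3.1 and 3.2. So $(\beta_b+\kappa k_b)/\varphi_b(k_b)$ is independent of $b$. It is therefore constant, and the constant is 1. Positivity gives $\kappa\ge0$. ∎

## 4. From a local prior to the reinforced random walk

Johnson's argument obtains linearity from the postulate within a single row. Locality alone imposes no such restriction, and we use the compatibility of different rows instead. Comparing the rows of a table with its columns also underlies Geiger and Heckerman's characterization of the Dirichlet distribution [6]. Poudevigne's characterization of Dirichlet environments by time reversal [7] is in the same spirit. Both concern independent rows, which we do not have.

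Fix an admissible rule and a word $t\in\mathcal M$ of maximal length. Every word in $\mathcal R_t$ is then a context. Call $t$ *rigid* unless $m=2$ and $t$ is constant. Say that $q_h$ is *fixed on $B$* if its restriction to $B$ is proportional to constants. Say that it is *Pólya on $B$* if the restriction is proportional to $\alpha(hb)+k_b$ for some real weights. When $|B|\ge2$, these cases exclude each other and the weights are unique.

**Proposition 4.1.** (a) *At every free context $h\in\mathcal R_t$, the probability of a repeat is a function of $(S_h,L_h)$ satisfying* (2.3).

(b) *If $t$ is rigid, then either every $q_h$ with $h\in\mathcal R_t$ is fixed on $B_h$, or every such $q_h$ is Pólya on $B_h$ with weights satisfying $\alpha(w)=\alpha(w^*)$.*

*Proof.* Call the edges leaving $\mathcal R_t$ *table edges*. They are the only edges that change the table $K$ of $t$. The edge $(as,b)$ ends at $[sb]:=f(sb)$, which does not depend on $a$. Let $K_a$ be row $a$ of $K$. Let $\ell_{ab}=\log q_{at}(b;K_a)$ be the weight of the edge $(at,b)$, and let $E_{ab}$ be the amount it adds to $K$. The sign $\equiv$ means equality up to an additive constant.

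For $a\ne a'$ and $b\ne b'$, the *switch* $(a,a';b,b')$ is the closed walk of length four that crosses $(at,b)$ and $(a't,b')$ forward, and $(at,b')$ and $(a't,b)$ backward. It adds $D^+-D^-$ to $K$, where
$$D^+=E_{ab}+E_{a'b'},\qquad D^-=E_{ab'}+E_{a'b}.$$
It changes the row of no context outside $\mathcal R_t$. By Lemma 3.5, its functions $W_h$ depend only on the table, and they agree at the two ends of any edge that is not a table edge.

Write $W_h(K)$ for the value at the table $K+D^-$. Lemma 3.5 gives, for all letters $c,d$,
$$W_{[td]}(K+E_{cd})-W_{ct}(K)=\ell_{cd}(K+D^+)-\ell_{cd}(K+D^-), \tag{4.1}$$
and
$$W_{[tb]}(K)=(\ell_{a'b'}-\ell_{a'b})(K+E_{ab'})+(\ell_{ab}-\ell_{ab'})(K+E_{a'b'}). \tag{4.2}$$
Exchanging $(a,b)$ with $(a',b')$ gives $W_{[tb']}$.

**Case 1: $t\ne t^*$.** No context in $\mathcal R_t$ is free, and $E_{ab}$ is a matrix unit. The edge $(bt^*,a)$ also adds $E_{ab}$, and its weight $\ell'_{ab}$ is a function of column $b$. Fix a switch and put
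$$R=\ell_{ab}+\ell_{a'b'}-\ell_{ab'}-\ell_{a'b},\qquad C=\ell'_{ab}+\ell'_{a'b'}-\ell'_{ab'}-\ell'_{a'b}.$$

By (4.2), $W_{[tb]}=W_{[tb']}=R$. If $m\ge3$, equation (4.1) with $c\notin\{a,a'\}$ gives $W_{[td]}=R$ for the remaining $d$. The corresponding switch at $t^*$ has the same increment, so Lemma 3.5(iii) gives $W_{[t^*d]}\equiv C$ for all $d$. Every context can be reached from the end of some table edge without using another table edge. Hence $W_h\equiv R$ or $W_h\equiv C$ for every $h$.

We claim that $R\equiv C$. If not, the contexts split into two nonempty classes, which we call $R$ and $C$. An edge from class $C$ to class $R$ must leave a context $ct$, and then all edges leaving $ct$ go from $C$ to $R$. By (4.1), $R-C$ is a function of row $c$ alone. As $R-C$ is not constant, there is exactly one such $c$. Similarly, the edges from $R$ to $C$ are exactly those leaving one context $dt^*$.

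Every circulation therefore has $N(ct)=N(dt^*)$. Applying this also to the reversed circulation gives $n(ct)=n(td)$. So a row sum of $K$ always equals a column sum, which contradicts Lemma 3.1. The claim follows.

Differentiating $R\equiv C$ shows that $\ell_{ab}-\ell_{ab'}$ depends only on $K_{ab}$ and $K_{ab'}$, and has zero mixed derivative. This holds for every switch, and likewise for columns. Lemma 3.6(i) gives product forms on $\mathcal X$,
$$q_{at}(b;K_a)=\varphi_{ab}(K_{ab})/\psi_a(K_a),$$
and similar forms for the columns, with numerators $\varphi'_{ab}$. The identity $R\equiv C$ also shows that $\varphi'_{ab}$ is a constant multiple of $\varphi_{ab}$.

Now (4.1) with $(c,d)=(a,b)$ says that $\psi_a(k+e_b)/\psi_a(k+e_{b'})$ is constant. By Lemma 3.6(ii), the constant is 1. Since $\psi_a=\sum_b\varphi_{ab}$, Lemma 3.6(iii) shows that the numerators in each row are affine with a common slope. The same holds in each column. Hence all slopes vanish or none does, which proves (b).

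**Case 2: $t=t^*$.** Now $E_{ab}=E_{ba}$ adds $e_b$ to row $a$ and $e_a$ to row $b$. In particular, $E_{aa}$ adds $2e_a$ to row $a$.

Call $a$ *special* if $at$ is constant. For such a letter, $[ta]=at$. If $a$ is not special, then $t$ is nonempty, and we choose a letter $y$ different from its first and last letter. The word $ta\,y^r\,at$ contains $t$ only at its two ends. So one can go from $[ta]$ to $f(y^r)$, and on to $at$, without table edges. For every switch we therefore have
$$W_a:=W_{[ta]}=W_{at},\qquad\text{and}\qquad W_a=W_b\ \text{ if neither }a\text{ nor }b\text{ is special}.$$

*Step 1: the diagonal.* Take the switch $(a,b;a,b)$, and put $\rho_a=\ell_{aa}-\ell_{ab}$ and $\rho_b=\ell_{bb}-\ell_{ba}$. By (4.2),
$$W_a=\rho_a(K_a)+\rho_b(K_b+e_a),\qquad W_b=\rho_a(K_a+e_b)+\rho_b(K_b).$$
Equation (4.1) with $c=d=a$ becomes
$$q_{at}(a;k)\,q_{at}(b;k+2e_a)=q_{at}(b;k)\,q_{at}(a;k+2e_b). \tag{4.3}$$
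If neither letter is special, we also have
$$\rho_a(K_a+e_b)-\rho_a(K_a)=\rho_b(K_b+e_a)-\rho_b(K_b), \tag{4.4}$$
so both sides depend only on $K_{ab}$.

*Step 2: two letters.* Let $m=2$. If $t$ is constant, both contexts in $\mathcal R_t$ are free. By Lemma 2.2, equation (4.3) is then (2.3), which proves (a).

If $t$ is not constant, neither letter is special. By (4.4), the tame function $\partial\rho_a/\partial K_{aa}$ is periodic in $K_{ab}$, hence independent of it. So $q_{at}$ has product form on $\mathcal X$, with numerators $\varphi_{aa},\varphi_{ab}$. Equation (4.3) says that their sum has period $2(e_a-e_b)$. By Lemma 3.6(iii) they are affine with a common slope. The same holds for $q_{bt}$, and (4.4) makes the affine functions $\varphi_{ab}$ and $\varphi_{ba}$ proportional. This proves (b).

*Step 3: the off-diagonal entries for $m\ge3$.* Let $a,b,c$ be distinct. The switches $(a,c;b,c)$ and $(b,c;a,c)$ have the same $D^+$ and the same $D^-$. Comparing their functions $W_c$ by (4.2) and Lemma 3.5(iii), we obtain
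$$(\ell_{ab}-\ell_{ac})(K_a)+(\ell_{bc}-\ell_{ba})(K_b)+(\ell_{ca}-\ell_{cb})(K_c)\equiv0.$$
Row $a$ shares only $K_{ab}$ with row $b$, and only $K_{ac}$ with row $c$. So Lemma 3.6(i) applies, and we can write
$$q_{at}(b;k)=\frac{\varphi_{ab}(k_b)}{\psi_a(k)}\quad(b\ne a),\qquad q_{at}(a;k)=\frac{\chi_a(k)}{\psi_a(k)}.$$
The same identity shows that $\varphi_{ab}$ is a constant multiple of $\varphi_{ba}$.

Put $\Phi=\log\varphi_{ab}(K_{ab})-\log\varphi_{ac}(K_{ac})-\log\varphi_{bc}(K_{bc})$. Computing $W_b$ from the first switch and $W_a$ from the second gives
$$W_b\equiv\Phi+\log\chi_c(K_c+e_a),\qquad W_a\equiv\Phi+\log\chi_c(K_c+e_b).$$
Apply (4.1) to the edges $(at,b)$ and $(bt,a)$. The result is
$$\log\frac{\chi_c(K_c+e_a)}{\chi_c(K_c+e_b)}\equiv\log\frac{\psi_a(K_a+e_c)}{\psi_a(K_a+e_b)}\equiv\log\frac{\psi_b(K_b+e_a)}{\psi_b(K_b+e_c)}.$$
No entry belongs to all three rows, so these expressions are constant. By (A2) and Lemma 3.6(ii), they are zero.

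Thus $\psi_a$ and $\chi_a$ have the periods $e_b-e_c$ for all $b,c\ne a$, and so does $\psi_a-\chi_a=\sum_{b\ne a}\varphi_{ab}$. By Lemma 3.6(iii), the $\varphi_{ab}$ are affine with a common slope in each row. Since $\varphi_{ab}$ and $\varphi_{ba}$ are proportional, all slopes vanish or none does.

The functions $\psi_a$ and $\chi_a$ are now tame. By Lemma 3.2(ii), they depend only on $k_a$ and $\bar k=\sum_{b\ne a}k_b$. Equation (4.3) reads
$$\frac{\chi_a(k)}{\psi_a(k+2e_a)}=\frac{\chi_a(k+2e_b)}{\psi_a(k+2e_b)},\qquad b\ne a. \tag{4.5}$$

*Step 4: the diagonal entries for $m\ge3$.* The free contexts in $\mathcal R_t$ are the words $at$ with $a$ special. For these, summing (4.3) over $b\ne a$ gives (a).

Suppose $a$ is not special. Then $t$ is nonempty, so at most one letter is special, and there is a second nonspecial letter $b$. By (4.4), the ratio $\chi_a(k_a,\bar k+1)/\chi_a(k_a,\bar k)$ depends only on $k_b$. The coordinates $k_a,\bar k,k_b$ are linearly independent, so the ratio is constant. By (A2) and Lemma 3.6(ii), it is 1.

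Hence $\chi_a$ depends only on $k_a$, and $q_{at}$ has product form on $\mathcal X$. By (4.5), $\psi_a$ has the periods $2(e_a-e_b)$. Lemma 3.6(iii) completes the proof of (b). ∎

*Proof of Theorem 1.4(b).* Start with the rule of Proposition 3.4. We shorten its memory one step at a time.

*Removing a word.* Apply Proposition 4.1 to a longest word $t\in\mathcal M$. A coin satisfying (2.3) has zero weight around every unit square in the $(S_h,L_h)$ plane. Its contribution to the weight of a walk therefore depends only on the initial and final counts. So we may replace one such coin by another without affecting (A3).

If $t$ is not rigid, replace both coins in $\mathcal R_t$ by fair ones. If $t$ is rigid, choose each coin in $\mathcal R_t$ so that its context becomes fixed or Pólya on all of $\mathcal X$, according to the alternative in Proposition 4.1(b). Leave the coin alone if this is already so.

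If the $q_{as}$, $as\in\mathcal R_t$, are now fixed, replace them all by the uniform distribution. This changes weights by a linear function of the net crossing numbers. If they are Pólya, replace $\pi_{as}$ by $\pi_s$, with the weights (2.2). By Lemma 2.1, this changes weights by increments of $-\log G_t$.

In either case we obtain an admissible rule for $\mathcal M\setminus\{t,t^*\}$, whose new contexts are $t$ and $t^*$. Continue until $t$ is the empty word. At that last stage, (2.2) serves only to define the weights of single letters.

*Consistency.* Each rigid word has received a type, fixed or Pólya, and $t$ and $t^*$ have the same type. Suppose $t=at'$ with $t'$ rigid. The rule created at the context $t$ is still in place when $t'$ is treated, and $|B_t|\ge2$. So $t$ and $t'$ have the same type. In the Pólya case, the weights $\alpha(tb)$ found at the two stages agree.

Reversal and deletion of a first letter connect every rigid word, through rigid words, to the empty word if $m\ge3$, and to $01$ if $\mathcal X=\{0,1\}$. Hence all rigid words have one type.

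If this type is Pólya and $m\ge3$, we have defined symmetric weights on $\mathcal X\cup\mathcal X\mathcal M\mathcal X$, and (2.2) says that they are balanced. If $m=2$, they extend to balanced weights by Lemma A.1. Thus at large counts the original rule has the form required in Definition 1.3, with coins satisfying (2.3).

*Small counts.* For $N\ge0$, the function $I(N+z\mathbf 1)$ is positive, analytic for $z>0$, and continuous at $z=0$. Add $z\mathbf 1$ to every count vector in one of the identities just obtained, and continue from large $z$ to $z=0$. This shows that the identities, with denominators cleared, hold at all nonnegative counts.

In particular, the probability of a repeat at a free context $h$ is a function of $(S_h,L_h)$ satisfying (2.3) on all pairs of nonnegative integers. By de Finetti's theorem, it is the prediction rule of a law $\nu_h$. This is the law of the limiting frequency of repeats, so it is carried by $(0,1)$.

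*Positivity of the weights.* In the Pólya case, let $|B_h|\ge2$ and $f(v)=h$. Write $\tilde q(b;N)$ for the prediction conditioned on $B_h$, and put $\Sigma=\sum_{b\in B_h}A(hb)$. For every nonnegative $N\in\mathcal A_v$,
$$\tilde q(b;N)\,\Sigma=A(hb),\qquad b\in B_h.$$
Suppose $\Sigma\le0$ at such a point. Adding a multiple of $\mathbf 1$ gives $N_0\ge0$ at which $\Sigma$, and hence every $A(hb)$, vanishes. Then $A(hb)/\Sigma$ is constant along the segment from $N_0$ to any large $N$. By continuity, $\tilde q(b;N)=\tilde q(b;N_0)$ for all large $N$, which is impossible for a Pólya rule.

So $\Sigma>0$, and $\alpha(hb)+n_\eta(hb)>0$ for every path ending in $h$. By Lemma A.2, one such path has $n_\eta(hb)=0$. Hence $\alpha(hb)>0$. ∎

## 5. Bayesian analysis

The priors of Theorem 1.4 are closed under sampling. After observing $\eta$, replace $v_0$ by the last $r$ letters of $\eta$, and reweight each $\nu_h$ by $\theta^{S_h}(1-\theta)^{L_h}$. In the reinforced scheme, replace $\alpha$ by $\alpha+n_\eta$, which is balanced by (2.1). Marginal likelihoods, and so Bayes factors, are explicit in terms of the weights and the moments of the $\nu_h$.

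When only forward transitions are counted, Johnson's postulate leads to independent Dirichlet rows [11]; see also [5]. We now prove the statement for counts in both directions.

*Proof of Theorem 1.4(c).* For $m=2$ the postulate is the same as locality. For $m\ge3$ the listed priors clearly satisfy it.

Conversely, assume the postulate. By the argument of Proposition 3.4, it extends to real counts: $q_h(b;k)$ depends only on $k_b$ and $|k|=\sum_ak_a$. Consider a free context $at$ of the original model, in the notation of Step 3 above. For each $b\ne a$, the function $\psi_a=\varphi_{ab}/q_{at}(b;\cdot)$ depends only on $k_b$ and $|k|$. There are at least two such letters $b$, so $\psi_a$ depends only on $|k|$.

By (4.5), $\chi_a$ has period $2e_b$, so it depends only on $k_a$. Lemma 3.6(iii) shows that $q_{at}$ is fixed or Pólya on all of $\mathcal X$. No coin is therefore replaced in the proof of (b), and its last two parts apply with $\mathcal X$ in place of $B_h$. ∎

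**Example 5.1.** In the full model of order $r$ with $m\ge3$, locality leaves free only the laws of the $m$ holding probabilities $p(x|x^r)$. One can thus specify arbitrary independent beliefs about the persistence of long runs while keeping reversibility and conjugacy.

For $m=2$ and $r\ge2$, the free contexts are $0^r$, $1^r$, $10^{r-1}$ and $01^{r-1}$. When $r=2$ these are all the contexts, and the postulate says exactly that the rows are independent. For $r\ge3$, these four coins are the only failure of uniqueness.

The method also allows forbidden transitions in first-order chains. Let $G$ be a finite connected undirected graph, with loops allowed but no multiple edges. Consider priors under which, almost surely, the positive transition probabilities are exactly those along the edges of $G$. Let $n(e)$ count the crossings of $e$ in both directions, with loops counted twice. Call the prior *local* if the prediction at $v$ depends only on $(n(e))_{e\ni v}$.

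A *block* is a loop, a bridge, or a maximal 2-connected subgraph without loops and with at least three vertices.

**Theorem 5.2.** *A prior on $G$ is local if and only if its process has the following form.*

1. *At $v$, a block containing $v$ is chosen according to a probability vector $\theta_v$. These vectors are drawn once, independently, from arbitrary laws on the open simplices.*
2. *An edge at $v$ is then chosen within the block. Each block uses either fixed positive probabilities at all its vertices, or probabilities proportional to $\alpha(e)+n(e)$ at all its vertices, with $\alpha(e)>0$.*

*In particular, on a 2-connected graph without loops, the local priors are the point masses and the priors of Diaconis and Rolles.*

The proof is in the Appendix. The closest result is the theorem of Rolles [8]; see also [4, Theorem 4.3]. It assumes Johnson's postulate, exchangeability with respect to undirected counts, and a 2-edge-connected graph with no vertex of degree two. It identifies the rule from the third visit to each vertex onward. Theorem 5.2 needs none of these assumptions and identifies the whole rule. On the other hand, it starts from a prior, whereas Rolles does not assume recurrence. Zeng [12] proved a related characterization of the vertex-reinforced jump process in continuous time.

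## 6. Conclusions

Predicting from the symmetrized counts of the current context determines the conjugate prior, up to point masses and the laws of the free holding probabilities. Unless all the other parameters are known in advance, reversibility and linear reinforcement are both consequences of this one requirement.

We have assumed throughout that every possible transition has positive probability almost surely. We have not treated priors that charge the boundary of the parameter space, or nonrecurrent processes. For chains of higher order with forbidden words, and for the general graphs with involution of [2], the classification remains open.

## Appendix

*Proof of Lemma 3.1.* Fix words $u,u'$ of length $r$. For a word $s$ with $|s|<r$, add the edge counts of $uasbu'$ and $ua'sb'u'$, and subtract those of $uasb'u'$ and $ua'sbu'$. This gives a circulation $Z_s$. Its counts on words of length $|s|+2$ are
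$$e_{asb}+e_{a'sb'}-e_{asb'}-e_{a'sb},$$
because every other window misses one of the two varying positions.

Suppose $F=\sum c_{ab}\,n(atb)$ vanishes on circulations, where $c$ is symmetric if $t=t^*$. We must show that $c=0$. Evaluating at the $Z_t$ gives $c_{ab}=\lambda_a+\lambda'_b$, with $\lambda=\lambda'$ in the symmetric case. So
$$F=\sum_a\lambda_a\,n(at)+\sum_b\lambda'_b\,n(bt^*).$$
If $t$ is empty, the loops $a^{r+1}$ give $\lambda=0$.

Otherwise write $t=sx$, let $y\ne x$, and evaluate at $Z_s$ with $a=b=x$ and $a'=b'=y$. The first sum equals $(1+\mathbf 1\{s=s^*\})(\lambda_x-\lambda_y)$. If $t=t^*$, the second sum equals the first. If $t\ne t^*$, it is zero, since $t$ does not end in $s$ and $t^*$ does not begin with $s$. Thus $\lambda$ is constant, and by symmetry so is $\lambda'$. Evaluating at $\mathbf 1$ gives $c=0$. ∎

**Lemma A.1.** *For $m=2$, the Pólya weights constructed in the proof of Theorem 1.4(b) extend to balanced weights.*

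*Proof.* Weights have been defined on the words $asb$ and $sb$ with $s\in\mathcal M$ nonconstant. Extend them by reversal. By (2.2), equation (1.1) holds at $as$ for every such $s$. Also,
$$\beta(s):=\sum_b\alpha(sb)+\mathbf 1\{v_0\text{ ends in }s\}=\sum_{a,b}\alpha(asb)+\mathbf 1\{v_0\text{ ends in }s^*\}+\mathbf 1\{v_0\text{ ends in }s\},$$
so $\beta(s)=\beta(s^*)$. Set $\alpha(01)=\alpha(10)=\beta(01)$.

Let $x\ne y$. If $s=yx^j\in\mathcal M$ with $j\ge2$, then (1.1) already holds at $s^*$. Hence $\alpha(s)=\alpha(s^*)=\beta(s^*)=\beta(s)$, which is (1.1) at $s$.

Take the words $yx^j\in\mathcal X\mathcal M\setminus\mathcal M$ in order of increasing $j$. Set $\alpha(yx^jy)=0$, and solve (1.1) at $yx^j$ for $\alpha(yx^{j+1})=\alpha(x^{j+1}y)$. Finally, let $x^l$ be the longest power of $x$ in $\mathcal M$. Set $\alpha(x^{l+2})=0$, and define $\alpha(x^{l+1}),\dots,\alpha(x)$ by (1.1). ∎

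**Lemma A.2.** *Let $h$ be a context and $b$ a letter. If $m\ge3$, or if $h$ is not free, then some path $\eta$ ending in $h$ has $n_\eta(hb)=0$.*

*Proof.* It suffices to reach $h$ without completing the word $u=bh^*$, since stopping at the first visit to $h$ avoids $hb$.

It is enough to reach $y^r$ in this way for some $y\ne b$. Indeed, if we then append $h$, any newly completed occurrence of $u$ would have to begin with $y$.

If some $y$ differs from both end letters of $u$, append $y^r$ to $v_0$. Otherwise $\mathcal X=\{b,y\}$ and $u$ ends in $y$. Append $b^ry^r$, unless $u=b^iy^j$. In that case $i,j\ge2$, because $h$ is not free, and we append $b^ryby^r$ instead. ∎

*Proof of Theorem 5.2.* Consider a process of the stated form. It re-enters a block at the vertex where it left. So it can be built from the $\theta_v$ and independent walks on the blocks. Each of these is a Markov chain or an edge-reinforced random walk, and so a mixture of chains that are positive on the block [4, Theorem 2.9]. Thus the process comes from a prior. When it is at $v$, the total count of the edges of a block at $v$ is twice the number of times that block was chosen at $v$, plus a constant. Hence the prior is local.

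For the converse, Section 3 applies with $G$, oriented both ways, as both the de Bruijn graph and the context graph. The vector $\mathbf 1$ is a circulation, and back-and-forth crossings replace Lemma 3.1. At a vertex, write $\ell_e(k)$ for the logarithm of the probability of the edge $e$. Identify edges with unit vectors, and put $\Delta_eF=F(k+e)-F(k)$.

Take a simple cycle of length at least three. If it enters $v$ by $e$ and leaves by $e'$, put
$$\rho_v=\ell_{e'}-\ell_e,\qquad \tau_v=\Delta_e\ell_{e'}-\Delta_{e'}\ell_e.$$
Compare the cycle with its reversal, both run from a vertex $u$. Lemma 3.5(iii) gives
$$\sum_v\rho_v+\sum_{v\ne u}\tau_v\equiv0$$
for every $u$ on the cycle. So the $\tau_v$ differ by constants. No edge meets three vertices, so they are constant, and by (A2) they vanish. Any two edges of a block lie on a common cycle. Therefore
$$\sum_v\rho_v\equiv0,\qquad \Delta_e\ell_f=\Delta_f\ell_e\quad\text{for edges }e,f\text{ of one block at }v. \tag{A.1}$$

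Call two edges at $v$ *neighbors* if they lie on a cycle with no chord at $v$. Splitting cycles along their chords shows that this relation connects all the edges of a block $B$ at $v$. For neighbors $e,f$, the first identity in (A.1) makes $\ell_e-\ell_f$ a function of $k_e$ plus a function of $k_f$. If $f$ has distinct neighbors $e$ and $g$, then
$$\Delta_f(\ell_e-\ell_g)=\Delta_e\ell_f-\Delta_g\ell_f=\Delta_e\ell_g-\Delta_g\ell_e=0.$$
By Lemma 3.2(ii), the two functions of $k_f$ agree up to a constant. So the rule at $v$ has a product form $\varphi_{v,e}(k_e)/\psi(k)$ on $B$. By (A.1), $\psi$ has the periods $e-f$ for edges $e,f$ of $B$ at $v$.

Now let $B$ be any block at $v$, and let $g$ be an edge at $v$ outside $B$. Take a closed walk in $B$ that leaves $v$ by $e$ and first returns by $f$, where $f=e$ is allowed. By (A3), it commutes with crossing $g$ back and forth, or once if $g$ is a loop. The two walks share only the vertex $v$, so
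$$\ell_e(k)+\ell_g(k+e+f)=\ell_g(k)+\ell_e(k+2g). \tag{A.2}$$
Hence $\ell_g$ has the periods $e-f$, and so does the total probability of $B$. By Lemma 3.2(ii), the block probabilities depend only on the block totals. Exponentiating (A.2) with $f=e$, and summing over the edges of two blocks, shows that the choices of block are exchangeable.

In a 2-connected block $B$, the sum $\sum_e\varphi_{v,e}$ is $\psi$ times the probability of $B$, so it has the periods $e-f$. By Lemma 3.6(iii), the $\varphi_{v,e}$ are affine with a common slope at $v$. The first identity in (A.1) makes $\varphi_{u,e}$ and $\varphi_{v,e}$ proportional for $e=\{u,v\}$. Thus all slopes in $B$ vanish, or the probabilities are proportional to $\alpha(e)+n(e)$ throughout $B$.

The passage to small counts and the positivity of $\alpha$ follow as in Section 4. In place of Lemma A.2, note that every vertex can be reached without crossing a given edge that is not a bridge. ∎
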